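\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\newcommand{\obs}{\operatorname{obs}}

\begin{document}
\title{Identifiability of General Diffusion Sources in Stochastic Parabolic Equations with Random Coefficients}
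\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the flux through an arbitrarily small part of the boundary determines a general source $g(t,x)$ in the diffusion term of a semilinear stochastic parabolic equation with random lower-order coefficients. No terminal observation is used, and no separated or point structure is imposed. For deterministic sources we prove that two solutions with the same flux have the same martingale part, provided that the coefficient of the multiplicative noise is Lipschitz in time. For additive noise this determines $g$ even when the initial state and the drift source are unknown. In that case we prove a stability estimate with modulus $1/\log\log(1/\varepsilon)$ and show that this modulus is optimal. Nonvanishing multiplicative noise makes a general drift source identifiable, and together with a strictly convex reaction term it separates two general sources. For adapted sources uniqueness is false: we construct a smooth nonzero source $\gamma(t,x,W(t))$, and arbitrarily small adapted coefficients, smooth in space, for which the solution is supported in a prescribed space-time ball. The positive results use Girsanov pulses in place of expectations, and the counterexample uses a cascade of noise-sustained wave packets.
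\end{abstract}

\noindent{\bf 2020 MR Subject Classification}: 35R30, 35R60, 60H15

\section{Introduction}\label{sec:intro}

A drift source in a parabolic equation cannot be read off from the boundary unless it has a special form. Indeed, $(\partial_t-\Delta)\phi$ is invisible whenever $\phi$ has compact support. A source in the diffusion term behaves differently, because each of its time slices is carried by a new Brownian increment. For linear equations with deterministic coefficients, these slices can be isolated by taking expectations. This is no longer possible when the medium is random. It is also impossible for nonlinear equations, since the difference of two solutions then solves an equation with random coefficients. The purpose of this paper is to find out what the boundary determines in these situations.

Let $n\ge1$, let $G\subset\R^n$ be a bounded connected smooth domain with outward normal $\nu$, and let $\Gamma\subset\partial G$ be nonempty and relatively open. Let $\cA=\operatorname{div}(b\nabla)$, where $b\in C^2(\overline G;\R^{n\times n})$ is symmetric and positive definite. We write $H=L^2(G)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$, and $V=H_0^1(G)$, with $\|y\|_V^2=\|y\|^2+\int_G b\nabla y\cdot\nabla y\,dx$. Let $W$ be a one-dimensional Brownian motion on a filtered space $(\Omega,\cF,\{\cF_t\},\PP)$ satisfying the usual conditions. The subscript $\mathbb F$ indicates progressive measurability. We consider
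\begin{equation}\label{eq:model}
\begin{cases}
du=\bigl(\cA u+F(t,x,u,\nabla u)+f\bigr)\,dt+(a_3u+g)\,dW(t)&\text{in }(0,T)\times G,\\
u=0&\text{on }(0,T)\times\partial G,\\
u(0)=u_0&\text{in }G.
\end{cases}
\end{equation}

\begin{assumption}\label{ass:coef}
The function $F$ may be random. It is progressively measurable and $L$-Lipschitz in $(u,\nabla u)$, and $F(\cdot,\cdot,0,0)\in L^2_{\mathbb F}(0,T;H)$. The process $a_3$ is adapted with values in $C^2(\overline G)$, and
\begin{equation}\label{eq:a3}
\|a_3(t)\|_{C^2}\le L,\qquad \|a_3(t)-a_3(t')\|_{C^2}\le L|t-t'|\qquad\PP\text{-a.s.}
\end{equation}
\end{assumption}

This includes $F=a_1\cdot\nabla u+a_2u$ with arbitrary bounded progressive $a_1,a_2$. Fix $\zeta\in C^\infty(\overline G)$ equal to $1$ near $\overline\Gamma$. Throughout,
\[
u_0\in L^2_{\cF_0}(\Omega;V),\qquad f,g\in L^2_{\mathbb F}(0,T;H),\qquad \zeta g\in L^2_{\mathbb F}(0,T;V).
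\]
Thus $g$ may be discontinuous away from $\Gamma$; for instance, it may be the indicator of an interior set. By Appendix~\ref{app}, equation \eqref{eq:model} has a unique solution, and
\[
\|u\|_{\obs}:=\|\partial_\nu u\|_{L^2_{\mathbb F}(0,T;L^2(\Gamma))}<\infty .
\]

\begin{problem}[General inverse source problem]
Given $\cA$, $F$ and $a_3$, determine $g$, and if possible $f$ and $u_0$, from the process $\partial_\nu u|_{(0,T)\times\Gamma}$.
\end{problem}

Inverse source problems for stochastic equations are surveyed in \cite{LZsurvey,LWbook}. L\"u \cite{Lu2012} identified a drift source of the form $h(t,x')R(t,x)$ in a cylinder. Yuan \cite{Yuan} recovered sources in both channels from lateral data together with the terminal state, and the corresponding problems in \cite[Section~2.1]{LWbook} also involve the terminal state. Wang, Yang and Zhang \cite{WYZ} recovered the modulus of the time factor of a separated source. For point sources and constant coefficients, L\"u and Wang \cite{LW} proved Lipschitz and logarithmic stability by splitting the solution into its mean and its centered part. Their use of It\^o's isometry is the starting point of the present work.

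The closest result is due to Li, L\"u, Qian and Wang \cite{LLQW}. They show that the partial flux determines a drift source $f(x)$ and an adapted diffusion source when $\cA=\Delta$ and $F=(a_0(t,\omega)+c(x))u$. An integrating factor removes the randomness from such a potential, after which expectations can be taken. To our knowledge, no result with lateral data alone was available for general diffusion sources in the presence of general random coefficients or a nonlinearity, and no stability estimate was known in that setting.

We compare two solutions $u^j$ with data $(u_0^j,f^j,g^j)$, $j=1,2$. As in \cite{LW,LLQW}, they are driven by the same Brownian motion. From now on,
\[
w=u^1-u^2,\qquad w_0=u_0^1-u_0^2,\qquad f=f^1-f^2,\qquad g=g^1-g^2 .
\]

\begin{condition}\label{con}
For some $M>0$,
\[
\|f\|_{L^2(0,T;H)}+\|g\|_{L^\infty(0,T;H)}+\|\zeta g\|_{L^2(0,T;V)}\le M\qquad\PP\text{-a.s.}
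\]
Moreover, for a.e. $s\in(0,T)$,
\begin{equation}\label{eq:lebesgue}
\lim_{\delta\downarrow0}\ \operatorname*{ess\,sup}_{\Omega}\ \frac1\delta\int_s^{s+\delta}\|g(t)-g(s)\|^2\,dt=0 .
\end{equation}
\end{condition}

For deterministic $g$, \eqref{eq:lebesgue} is automatic by Lebesgue's differentiation theorem. It also holds for adapted $g$ with a deterministic modulus of continuity in time.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let Assumption~\ref{ass:coef} and Condition~\ref{con} hold. If $\|u^1-u^2\|_{\obs}=0$, then
\begin{equation}\label{eq:main}
a_3u^1+g^1=a_3u^2+g^2\qquad\text{a.e. in }(0,T)\times\Omega\times G .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{thm:unique}, the following statements hold.
\begin{enumerate}[(a)]
\item \emph{Additive noise.} If $a_3=0$, then $g^1=g^2$, whatever the drift sources and initial states are.
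\item \emph{Diffusion source.} If $f^1=f^2$, then $g^1=g^2$ and $u_0^1=u_0^2$.
\item \emph{Drift source.} If $g^1=g^2$ and $a_3\ne0$ a.e., then $f^1=f^2$ and $u_0^1=u_0^2$.
\item \emph{Both sources.} Let $a_3$, $f^j$, $g^j$ and $F=F(t,x,u)$ be deterministic, with $a_3\neq0$ a.e.\ and $F$ strictly convex or strictly concave in $u$. If $u^1(t,x)$ has positive variance for a.e.\ $(t,x)$, then $(u_0^1,f^1,g^1)=(u_0^2,f^2,g^2)$.
\end{enumerate}
\end{corollary}

\begin{remark}
In general, \eqref{eq:main} does not force $w=0$. Suppose that $F$ is linear and that $F$ and $a_3$ are deterministic. Then every $\phi\in C_c^\infty((0,T)\times G)$ occurs as $w$, with $g=-a_3\phi$ and $f=\partial_t\phi-\cA\phi-F(t,x,\phi,\nabla\phi)$. In part~(d), this ambiguity is removed by the nonlinearity.
\end{remark}

For the stability estimate, put
\[
\Phi(\varepsilon)=\frac1{\log\log(\mathrm e^{\mathrm e}+\varepsilon^{-1})}\quad(\varepsilon>0),\qquad\Phi(0)=0 .
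\]
No regularity of the source in time is needed.

\begin{theorem}[Optimal stability]\label{thm:stab}
Let $a_3=0$ and $0<T'<T$.
\begin{enumerate}[(a)]
\item Let Assumption~\ref{ass:coef} hold and let $g$ be deterministic. If $M>0$ and
\begin{equation}\label{eq:apriori}
\|w_0\|_{L^2(\Omega;H)}+\|f\|_{L^\infty(\Omega;L^2(0,T;H))}+\|g\|_{L^2(0,T;V)}\le M,
\end{equation}
then, with $C=C(G,\Gamma,b,L,T,T')$,
\[
\|g^1-g^2\|_{L^2(0,T';H)}\le CM\,\Phi\bigl(\|u^1-u^2\|_{\obs}/M\bigr).
\]
\item Let $\cA=\Delta$. There exist $c,M>0$, a deterministic $f$, deterministic sources $g_k$, and progressive potentials $|a_{2,k}|\le1$ with the following properties. The data $(0,f,g_k)$ satisfy \eqref{eq:apriori}, and the solutions $w_k$ of \eqref{eq:model} with these data and $F=a_{2,k}u$ satisfy
\[
\|w_k\|_{\obs}\to0,\qquad \|g_k\|_{L^2(0,T';H)}\ge c\,\Phi(\|w_k\|_{\obs}).
\]
\end{enumerate}
\end{theorem}

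One might expect \eqref{eq:lebesgue} to be a technical restriction. The next theorem shows that it cannot be dropped, even if the drift source and the initial state are known and the whole boundary and the terminal state are observed.

\begin{theorem}[Invisible adapted sources]\label{thm:counter}
Let $\mathcal B\Subset(0,T)\times G$ be an open ball, $N\in\mathbb N$ and $\varepsilon>0$. There exist
\begin{itemize}
\item a nonzero function $\gamma\in C^\infty([0,T]\times\overline G\times\R)$, bounded together with each of its derivatives,
\item adapted coefficients $a_1,a_2$, continuous in $(t,x)$ and $C^\infty$ in $x$, with $\|a_i(t)\|_{C^N(\overline G)}\le\varepsilon$,
\end{itemize}
all real-valued and vanishing for $(t,x)\notin\mathcal B$, such that the solution of
\begin{equation}\label{eq:counter}
dw=(\Delta w+a_1\cdot\nabla w+a_2w)\,dt+\gamma(t,x,W(t))\,dW(t),\qquad w|_{\partial G}=0,\quad w(0)=0,
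\end{equation}
vanishes outside $\mathcal B$ almost surely.
\end{theorem}

\begin{remark}[Comparison with earlier uniqueness results]\label{rem:det}
If $F=a_1\cdot\nabla u+a_2u$ with deterministic $a_1,a_2$, and $f^1=f^2$, then every adapted diffusion source is determined. This is the mechanism behind \cite{LLQW}, and we recall the short argument in Remark~\ref{rem:cond}. Hence, for a known drift source, uniqueness holds if either the drift coefficients or the diffusion source are deterministic, and it can fail if both are random. Compared with \cite{LLQW}, Theorem~\ref{thm:unique} needs no structure of the potential and allows convection, nonlinearities and unknown initial states. In exchange it requires Condition~\ref{con} and the regularity \eqref{eq:a3}.
\end{remark}

\begin{remark}[Scope]
The Lipschitz continuity of $a_3$ in time cannot be omitted from Theorem~\ref{thm:unique}. Take $\phi,\psi\in C_c^\infty((0,T)\times G)$ with $\psi\not\equiv0$, $|\psi|\le1/2$ and $\phi=1$ on $\operatorname{supp}\psi$. Then $w=\phi+\psi\sin W$ solves \eqref{eq:model} with $g=0$, $f=(\partial_t-\cA)\phi$, $F=a_2u$ and
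\[
a_2=w^{-1}(\partial_t\psi-\cA\psi-\psi/2)\sin W,\qquad a_3=w^{-1}\psi\cos W ,
\]
both extended by zero off $\operatorname{supp}\psi$, and $a_3w\ne0$. We do not know whether Corollary~\ref{cor}(b) needs this continuity, or whether Theorem~\ref{thm:counter} holds with $a_1=0$ and a real potential. Stability is proved here only for additive noise. Point masses, treated in \cite{LW}, are outside our class of sources.
\end{remark}

The positive results rest on the fact that a vanishing flux still vanishes after an equivalent change of measure. A drift added to $W$ therefore acts as a control, as in the support theorem of Stroock and Varadhan \cite{SV}. The random coefficients may react to this control, but they remain bounded. We first show that an invisible state is confined to a closed set. For multiplicative noise this uses a large constant drift $\lambda$, which produces growth of order $\mathrm e^{c|\lambda|}$, while the observation cost is only $\mathrm e^{C|\lambda|^{2/3}}$. Short pulses of drift then show that the flow of the noise field cannot carry the state out of this set, in the spirit of stochastic viability theory \cite{AD}. This is possible only if the noise field vanishes. The counterexample follows the classical scheme of Pli\'s \cite{Plis} and Meshkov \cite{Meshkov}, in which the error of one layer is absorbed by its neighbour. Its layers are wave packets which the noise keeps from decaying, and which can be localized in both space and time.

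Section~\ref{sec:reduction} reduces the problem to pathwise equations and proves the deterministic estimates. Sections~\ref{sec:unique}, \ref{sec:stab} and \ref{sec:counter} prove Theorems~\ref{thm:unique}, \ref{thm:stab} and \ref{thm:counter}, respectively. Appendix~\ref{app} treats the direct problem.

\section{Pathwise reduction and boundary-to-state estimates}\label{sec:reduction}

Fix $T'\in(0,T)$ and put $\tau_0=\min\{1,T-T'\}$. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $G,\Gamma,b,\zeta,L,T,T'$.

Define $(a_2,a_1)$ as $\bigl(F(t,x,u^1,\nabla u^1)-F(t,x,u^2,\nabla u^2)\bigr)(w,\nabla w)/(w^2+|\nabla w|^2)$, and as zero where the denominator vanishes. Then $a_1,a_2$ are progressive and bounded by $L$, and
\begin{equation}\label{eq:w}
dw=(\cA w+Bw+f)\,dt+(a_3w+g)\,dW(t),\qquad Bw:=a_1\cdot\nabla w+a_2w .
\end{equation}
No other property of $a_1,a_2$ will be used.

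\subsection{Deterministic estimates}

Let $v\in C([0,\tau_0];H)\cap L^2(0,\tau_0;V)$ solve
\begin{equation}\label{eq:v}
\partial_tv=\cA v+\lambda av+c_1\cdot\nabla v+c_2v+\mathsf F,\qquad \mathsf F=\lambda F_1+F_2,
\end{equation}
where $\lambda\in\R$, and $|a|,|\partial_ta|,|c_1|,|c_2|\le L_1$. In this subsection the constants may depend on $L_1$, but not on $\lambda$. When $\lambda=0$ we take $F_1=0$. The solution is strong for $t>0$, and up to $t=0$ if $v(0)\in V$. We set
\[
\cE=\|F_1\|_{L^\infty(0,\tau_0;H)}+\|F_2\|_{L^2(0,\tau_0;H)}+\|\partial_\nu v\|_{L^2((0,\tau_0)\times\Gamma)} .
\]

We use the classical boundary Carleman estimate \cite{FI,Im}; for the dependence on the length of the time interval, see \cite{FZ}. There are a positive function $\alpha\in C^2(\overline G)$ and a constant $C_*$, depending only on $G,\Gamma,b$, with the following property. Let $I=(t_1,t_2)$, $|I|\le1$, $\varsigma\ge C_*|I|$ and $\vartheta=\varsigma/((t-t_1)(t_2-t))$. Then every $v\in H^1(I;H)\cap L^2(I;H^2(G)\cap V)$ satisfies
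\begin{equation}\label{eq:carleman}
\int_I\!\int_G\mathrm e^{-2\alpha\vartheta}\bigl(\vartheta^3v^2+\vartheta|\nabla v|^2\bigr)
\le C_*\int_I\!\int_G\mathrm e^{-2\alpha\vartheta}|\partial_tv-\cA v|^2
+C_*\int_I\!\int_\Gamma\mathrm e^{-2\alpha\vartheta}\vartheta|\partial_\nu v|^2 .
\end{equation}

\begin{lemma}[Upper bound]\label{lem:upper}
For each $\tau\in(0,\tau_0]$ there is $t\in[\tau/2,\tau]$ such that
\[
\|v(t)\|\le\mathrm e^{C(\tau^{-1}+|\lambda|^{2/3})}\bigl(\|\mathsf F\|_{L^2(0,\tau;H)}+\|\partial_\nu v\|_{L^2((\tau/2,\tau)\times\Gamma)}\bigr).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:carleman} with $I=(\tau/2,\tau)$ and $\varsigma=C'(\tau+\tau^2|\lambda|^{2/3})$. Then $\vartheta\ge C'(1+|\lambda|^{2/3})$, so the terms $\lambda av+c_1\cdot\nabla v+c_2v$ are absorbed if $C'$ is large. The weights on the right are bounded. On the middle half of $I$ we have $1\le\vartheta\le C(\tau^{-1}+|\lambda|^{2/3})$. The claim follows by averaging over this half.
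\end{proof}

The lower bound is a form of the Dirichlet quotient argument \cite{BT}. It is essential that $N(0)$ enters \eqref{eq:lower} with its sign.

\begin{lemma}[Lower bound]\label{lem:lower}
Suppose that $y=v(0)\in V$ and that $v$ does not vanish on $[0,t]$. Put
\[
N=\frac{\|v\|_V^2-\lambda(av,v)}{\|v\|^2},\qquad
\mathcal N=\frac{\|y\|_V^2}{\|y\|^2}+|\lambda|,\qquad
\mathcal I(t)=\int_0^t\frac{\|\mathsf F\|^2}{\|v\|^2}\,dr .
\]
Then, for a constant $C_1$,
\begin{equation}\label{eq:lower}
\log\frac{\|y\|}{\|v(t)\|}\le1+tN(0)+C_1t\bigl(t\mathcal N+\mathcal I(t)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{eq:v} as $\partial_tv+\mathsf Hv=\Theta$, with $\mathsf H=1-\cA-\lambda a$ and $\Theta=c_1\cdot\nabla v+(c_2+1)v+\mathsf F$. Let $P=\|\Theta\|^2/\|v\|^2$. The vector $q=\mathsf Hv-Nv$ is orthogonal to $v$, so
\[
N'=\frac{-2\|q\|^2+2(q,\Theta)-\lambda((\partial_ta)v,v)}{\|v\|^2}\le\frac P2+L_1|\lambda| .
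\]
Since $\|v\|_V^2\le(N+L_1|\lambda|)\|v\|^2$, we have $P\le C(N+L_1|\lambda|)+2\|\mathsf F\|^2/\|v\|^2$. Gronwall's inequality gives $N+L_1|\lambda|\le C(\mathcal N+\mathcal I(t))$ on $[0,t]$. Hence both $\int_0^tP\,dr$ and $\sup_{[0,t]}N-N(0)$ are at most $C(t\mathcal N+\mathcal I(t))$. Finally,
\[
-(\log\|v\|)'\le N+\sqrt P,\qquad \int_0^t\sqrt P\,dr\le1+t\int_0^tP\,dr .\qedhere
\]
\end{proof}

Parts (a) and (b) below are variants of known estimates for the cost of approximate controllability \cite{FZ,Phung}.

\begin{proposition}\label{prop:det}
\begin{enumerate}[(a)]
\item If $\lambda=0$ and $y\in V\setminus\{0\}$, then
\[
\|y\|\le\mathrm e^{C\|y\|_V/\|y\|}\bigl(\cE+\|v(0)-y\|\bigr).
\]
\item If $\lambda=0$ and $y=v(0)\ne0$, then $\|y\|\le\mathrm e^{C\|y\|^2/\|y\|_{V'}^2}\,\cE$.
\item For each $m\in(0,1]$ there are $C_m,\lambda_m\ge1$ with the following property. If $|\lambda|\ge\lambda_m$, and $y=v(0)\in V$ satisfies
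\begin{equation}\label{eq:cone}
\|y\|_V^2\le m|\lambda|\,\|y\|^2,\qquad\lambda(a(0)y,y)\ge2m|\lambda|\,\|y\|^2,
\end{equation}
then $\|y\|\le C_m\cE$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $K=\|y\|_V/\|y\|\ge1$ and $\tau=\tau_0/K$. Let $\bar v$ solve \eqref{eq:v} with $\bar v(0)=y$. By the energy estimate, $\|(v-\bar v)(t_1)\|_V\le C\tau^{-1/2}\|v(0)-y\|$ for some $t_1<\tau/2$. Maximal regularity from time $t_1$ then gives
\[
\|\partial_\nu(v-\bar v)\|_{L^2((\tau/2,\tau)\times\Gamma)}\le C\tau^{-1/2}\|v(0)-y\| .
\]
Take any $\eta>\cE+\|v(0)-y\|$. By Lemma~\ref{lem:upper}, $\|\bar v(t)\|\le\Lambda:=\mathrm e^{CK}\eta$ for some $t\le\tau$. Let $t_*$ be the first such time. If $t_*=0$, then $\|y\|\le\Lambda$. Otherwise $\|\bar v\|\ge\Lambda\ge\cE$ on $[0,t_*]$, so $\mathcal I(t_*)\le1$. Then \eqref{eq:lower} gives
\[
\log(\|y\|/\Lambda)\le1+\tau K^2+C_1\tau(\tau K^2+1)\le CK .
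\]
It remains to let $\eta$ decrease to $\cE+\|v(0)-y\|$.

(b) We may assume that $\cE\le\|y\|$. Then $\|v\|_{L^2(0,\tau_0;V)}+\|\partial_tv\|_{L^2(0,\tau_0;V')}\le C\|y\|$. Put $K=\|y\|/\|y\|_{V'}\ge1$ and $t_0=cK^{-2}\le\tau_0/2$, with $c$ small. For $t\le t_0$,
\[
\|v(t)\|\ge\|v(t)\|_{V'}\ge\|y\|_{V'}-C\sqrt{t_0}\,\|y\|\ge\|y\|/(2K).
\]
Also, $\|v(t_1)\|_V\le CK\|y\|$ for some $t_1\le t_0$. Part (a), applied on $(t_1,t_1+\tau_0/2)$ with $v(t_1)$ in place of $y$, gives $\|y\|/(2K)\le\mathrm e^{CK^2}\cE$.

(c) Suppose that $\|y\|>C_m\cE$. By \eqref{eq:cone}, $N(0)\le-m|\lambda|$ and $\mathcal N\le2|\lambda|$. Put $\tau=\min\{\tau_0,m/(8C_1)\}$. Let $t\le\tau$ be such that
\begin{equation}\label{eq:boot}
\|v(r)\|\ge\|y\|\,\mathrm e^{m|\lambda|r/2-2}\qquad(0\le r\le t).
\end{equation}
Then
\[
\mathcal I(t)\le\frac{2\mathrm e^4\cE^2}{\|y\|^2}\Bigl(\lambda^2\int_0^\infty\mathrm e^{-m|\lambda|r}\,dr+1\Bigr)\le\frac{4\mathrm e^4|\lambda|}{mC_m^2}.
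\]
Choose $C_m$ so large that this implies $C_1\mathcal I(t)\le m|\lambda|/4$. Now \eqref{eq:lower} yields $\|v(t)\|\ge\|y\|\mathrm e^{m|\lambda|t/2-1}$, which is stronger than \eqref{eq:boot}. By continuity, this bound holds on $[0,\tau]$. Comparing it with Lemma~\ref{lem:upper} and using $\cE\le\|y\|$, we obtain
\[
\mathrm e^{m|\lambda|\tau/4-1}\le|\lambda|\,\mathrm e^{C(\tau^{-1}+|\lambda|^{2/3})}.
\]
This is false if $|\lambda|\ge\lambda_m$ and $\lambda_m$ is large.
\end{proof}

\subsection{Reduction to a pathwise equation}

We remove the multiplicative noise by the usual exponential rescaling; see, e.g., \cite{BR}. The drift $\lambda$ is not removed, so that it remains in the equation as a potential.

\begin{lemma}\label{lem:reduction}
Let $s\in[0,T']$ and $\lambda\in\R$. Let $\Q$ be a probability equivalent to $\PP$ under which
\[
\widetilde W(t)=W(t)-W(s)-\lambda(t-s),\qquad s\le t\le s+\tau_0,
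\]
is an $\{\cF_t\}$-Brownian motion. Suppose that $\|f\|_{L^2(0,T;H)}$, $\|g\|_{L^2(0,T;H)}$ and $\|\zeta g\|_{L^2(0,T;V)}$ are a.s.\ at most $M$. If $\lambda\ne0$, suppose the same of $\|g\|_{L^\infty(0,T;H)}$. Then there is an event $\Omega_0$ with $\Q(\Omega_0\mid\cF_s)\ge1/2$ on which an equation of the form \eqref{eq:v}, with $a=a_3(s+\cdot)$ and $L_1=C$, has a solution $v$ such that
\[
v(0)=w(s),\qquad\cE\le C\bigl(M+\|\partial_\nu w\|_{L^2((0,T)\times\Gamma)}\bigr).
\]
The constants do not depend on $s$, $\lambda$ or $\Q$.
\end{lemma}

\begin{proof}
Let $\tau_*$ be the first time at which $|\widetilde W|=2$, and put $\beta(t)=\int_s^{t\wedge\tau_*}a_3\,d\widetilde W$. Integration by parts and \eqref{eq:a3} give $\|\beta(t)\|_{C^2}\le4L$ for $s\le t\le s+\tau_0$. Let $\tilde w=\mathrm e^{-\beta}w$. For $\phi\in C_c^\infty(G)$, apply the product rule to the $V'$-valued It\^o process $w$ and the $V$-valued It\^o process $\mathrm e^{-\beta}\phi$. Before $\tau_*$ this gives
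\[
d\tilde w=\bigl[\cA\tilde w+\lambda a_3\tilde w+c_1\cdot\nabla\tilde w+c_2\tilde w+\mathrm e^{-\beta}(f+\lambda g-a_3g)\bigr]dt+\mathrm e^{-\beta}g\,d\widetilde W,
\]
with the bounded coefficients
\[
c_1=a_1+2b\nabla\beta,\qquad c_2=a_2+a_1\cdot\nabla\beta+\cA\beta+b\nabla\beta\cdot\nabla\beta-a_3^2/2 .
\]
Let $z$ solve $dz=\cA z\,dt+\mathrm e^{-\beta}g\,d\widetilde W$ with $z(s)=0$ and the Dirichlet condition. Set
\[
Z=\|z\|_{C([s,s+\tau_0];H)}+\|z\|_{L^2(s,s+\tau_0;V)}+\|\zeta z\|_{L^2(s,s+\tau_0;H^2(G))}.
\]
Lemma~\ref{lem:direct}, applied to $\mathbf 1_Ez$ for $E\in\cF_s$, gives $\E^\Q[Z^2\mid\cF_s]\le CM^2$. By the inequalities of Doob and Chebyshev, the event $\Omega_0=\{\tau_*>s+\tau_0,\ Z\le CM\}$ has conditional probability at least $1/2$ if $C$ is large. On $\Omega_0$, the function $v=(\tilde w-z)(s+\cdot)$ solves \eqref{eq:v} with
\[
F_1=\mathrm e^{-\beta}g+a_3z\quad(\text{if }\lambda\neq0),\qquad F_2=\mathrm e^{-\beta}(f-a_3g)+c_1\cdot\nabla z+c_2z .
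\]
Since $\partial_\nu v=\mathrm e^{-\beta}\partial_\nu w-\partial_\nu z$ on $\Gamma$, the bound for $\cE$ follows.
\end{proof}

\section{Proof of the uniqueness theorem}\label{sec:unique}

In this section Condition~\ref{con} holds and $\|w\|_{\obs}=0$. After enlarging $M$, the hypotheses of Lemma~\ref{lem:reduction} are satisfied. By Girsanov's theorem, a measure $\Q$ as in that lemma exists for all $s$ and $\lambda$. The flux of $w$ vanishes $\Q$-a.s., so $\cE\le C_2M$ on $\Omega_0$, with a fixed constant $C_2$.

\subsection{A constraint on invisible states}

With the constants of Proposition~\ref{prop:det}, let $\cK$ be the set of pairs $(y,a)\in H\times C(\overline G)$ such that
\begin{align}
&y=0\quad\text{or}\quad\|y\|\le C_2M\,\mathrm e^{C\|y\|^2/\|y\|_{V'}^2},\label{eq:K1}\\
&\|y\|\le C_mC_2M\quad\text{or}\quad|(ay,y)|\le2m\|y\|^2,\qquad\text{for each }m\in\{1,\tfrac12,\tfrac13,\dots\}.\label{eq:K2}
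\end{align}
The set $\cK$ is closed.

\begin{lemma}\label{lem:barrier}
Almost surely, $(w(s),a_3(s))\in\cK$ for all $s\in[0,T']$.
\end{lemma}

\begin{proof}
An event in $\cF_s$ whose intersection with $\Omega_0$ is null is itself null, because $\Q(\Omega_0\mid\cF_s)\ge1/2$. Taking $\lambda=0$ and using Proposition~\ref{prop:det}(b), we find that $w(s)$ satisfies \eqref{eq:K1} a.s.

For a.e.\ $s$ we have $w(s)\in V$ a.s. Fix such an $s$, a value of $m$, and an integer $\lambda$ with $|\lambda|\ge\lambda_m$. By Proposition~\ref{prop:det}(c), there is probability zero that $y=w(s)$ satisfies both $\|y\|>C_mC_2M$ and \eqref{eq:cone} with $a(0)=a_3(s)$. If $y\in V$ violates \eqref{eq:K2}, then it satisfies \eqref{eq:cone} for all large $|\lambda|$ of the appropriate sign. Hence \eqref{eq:K2} holds a.s. Since $\cK$ is closed and the paths are continuous, the conclusion extends to all $s$.
\end{proof}

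\subsection{Pulses along the noise field}

For $\kappa,a\in\R$, put $\varphi_\kappa(a)=\int_0^\kappa\mathrm e^{ra}\,dr$. The flow of the affine field $y\mapsto ay+g$ is $y\mapsto y+\varphi_\kappa(a)(ay+g)$.

\begin{lemma}\label{lem:pulse}
For a.e.\ $s\in(0,T')$ and every $\kappa\in\R$, the random variable
\[
y_\kappa=w(s)+\varphi_\kappa(a_3(s))\bigl(a_3(s)w(s)+g(s)\bigr)
\]
satisfies $(y_\kappa,a_3(s))\in\cK$ a.s.
\end{lemma}

\begin{proof}
Fix $s$ for which \eqref{eq:lebesgue} holds and $\|g(s)\|\le M$ a.s., and write $a=a_3(s)$. For $0<\delta<\min\{1,T'-s\}$, let $\Q_\delta$ be the Girsanov measure under which $W$ has drift $\kappa/\delta$ on $[s,s+\delta]$. On this interval $dW=(\kappa/\delta)\,dt+d\widetilde W$, and $\Q_\delta=\PP$ on $\cF_s$.

Let $\Pi$ be the projection onto finitely many Dirichlet eigenfunctions of $\cA$. Put $y'=\Pi w(s)$, $g'=\Pi g(s)$ and
\[
Y(t)=y'+\varphi_{\kappa(t-s)/\delta}(a)(ay'+g').
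\]
Then $\partial_tY=(\kappa/\delta)(aY+g')$ and $\|Y(t)\|_V\le C_{\kappa,\Pi}(\|w(s)\|+M)$. The difference $h=w-Y$ satisfies
\[
dh=\Bigl[(\cA+B)(h+Y)+f+\frac\kappa\delta\bigl(a_3h+(a_3-a)Y+g-g'\bigr)\Bigr]dt+\bigl(a_3(h+Y)+g\bigr)d\widetilde W .
\]
Apply It\^o's formula to $\|h\|^2$, and use
\[
2\langle(\cA+B)(h+Y),h\rangle\le C(\|h\|^2+\|Y\|_V^2),\qquad 2(f,h)\le\delta\|f\|^2+\delta^{-1}\|h\|^2,\qquad|a_3-a|\le L\delta .
\]
The coefficient of $\|h\|^2$ is at most $C_\kappa/\delta$, and the interval has length $\delta$. After localization, Gronwall's inequality therefore gives
\[
\E^{\Q_\delta}\|h(s+\delta)\|^2\le C_\kappa\Bigl(\E\|w(s)-y'\|^2+\frac1\delta\,\E^{\Q_\delta}\!\int_s^{s+\delta}\|g(t)-g'\|^2dt\Bigr)+C_{\kappa,\Pi}\,\delta\bigl(\E\|w(s)\|^2+M^2\bigr).
\]
Moreover, $\|Y(s+\delta)-y_\kappa\|\le C_\kappa(\|w(s)-y'\|+\|g(s)-g'\|)$. By \eqref{eq:lebesgue},
\[
\limsup_{\delta\downarrow0}\E^{\Q_\delta}\|w(s+\delta)-y_\kappa\|^2\le C_\kappa\,\E\bigl(\|(1-\Pi)w(s)\|^2+\|(1-\Pi)g(s)\|^2\bigr).
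\]
The left side does not depend on $\Pi$, so it is zero. By Lemma~\ref{lem:barrier}, $(w(s+\delta),a_3(s+\delta))\in\cK$ holds $\Q_\delta$-a.s. Since $(y_\kappa,a)$ is $\cF_s$-measurable,
\[
\E\operatorname{dist}\bigl((y_\kappa,a),\cK\bigr)^2=\E^{\Q_\delta}\operatorname{dist}\bigl((y_\kappa,a),\cK\bigr)^2\le2\E^{\Q_\delta}\|w(s+\delta)-y_\kappa\|^2+2L^2\delta^2\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Proof of the identifiability statements}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Fix $s$ as in Lemma~\ref{lem:pulse}, and fix $\omega$ for which its conclusion holds for all $\kappa\in\mathbb Z$. Write $a=a_3(s)$, $y=w(s)$ and $\xi=ay+g(s)$, so that $y_\kappa=y+\varphi_\kappa(a)\xi$. Suppose that $\xi\ne0$.

\smallskip\noindent\textbf{Case 1.} $a\xi=0$ a.e. Then $y_\kappa=y+\kappa\xi$. As $\kappa\to\infty$, we have $\|y_\kappa\|\to\infty$, while $\|y_\kappa\|/\|y_\kappa\|_{V'}\to\|\xi\|/\|\xi\|_{V'}$. This contradicts \eqref{eq:K1}.

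\smallskip\noindent\textbf{Case 2.} $a\xi\ne0$ on a set of positive measure. Suppose first that $\{\xi\ne0,\ a>3\mu\}$ has positive measure for some $\mu>0$. For $\kappa\ge1$ we have $\varphi_\kappa(a)\ge\mathrm e^{3\mu(\kappa-1)}$ on this set, and $0\le\varphi_\kappa(a)\le\kappa\mathrm e^{2\mu\kappa}$ on $\{a\le2\mu\}$. Hence $\|y_\kappa\|\to\infty$ and $\|\mathbf 1_{\{a\le2\mu\}}y_\kappa\|=o(\|y_\kappa\|)$. It follows that
\[
\liminf_{\kappa\to\infty}\frac{(ay_\kappa,y_\kappa)}{\|y_\kappa\|^2}\ge2\mu,
\]
which contradicts \eqref{eq:K2} for $m<\mu$. If instead $\{\xi\ne0,\ a<-3\mu\}$ has positive measure, let $\kappa\to-\infty$ and use $\varphi_{-\kappa}(a)=-\varphi_\kappa(-a)$.

\smallskip
Thus $\xi=0$ a.s., for a.e.\ $s<T'$. Since $T'<T$ is arbitrary, \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (a) is \eqref{eq:main}. In (b), almost every path of $w$ solves $\partial_tw=\cA w+Bw$ and has zero flux on $\Gamma$. Proposition~\ref{prop:det}(b), with $\cE=0$, gives $w(s)=0$ for every $s<T$, and then $g=-a_3w=0$. In (c), \eqref{eq:main} gives $w=0$, and \eqref{eq:w} gives $f=0$.

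In (d), $w=-g/a_3$ is deterministic. Therefore
\[
F(t,x,u^1)-F(t,x,u^1-w)=\partial_tw-\cA w-f
\]
is deterministic as well. Where $w(t,x)\ne0$, the map $r\mapsto F(t,x,r)-F(t,x,r-w(t,x))$ is strictly monotone. Hence $u^1(t,x)$ has zero variance at almost every such point. Thus $w=0$, and consequently $w_0=0$, $g=0$ and $f=0$.
\end{proof}

\begin{remark}\label{rem:cond}
Suppose that $a_1,a_2$ in \eqref{eq:w} are deterministic, $f=0$ and $\|w\|_{\obs}=0$, and let $g$ be any adapted source. For $E\in\cF_s$, the function $t\mapsto\E[\mathbf 1_Ew(t)]$ solves $\partial_tv=\cA v+Bv$ for $t>s$ and has zero flux on $\Gamma$. Proposition~\ref{prop:det}(b) gives $\E[\mathbf 1_Ew(s)]=0$. Hence $w=0$ and $g=0$, as claimed in Remark~\ref{rem:det}.
\end{remark}

\section{Double logarithmic stability}\label{sec:stab}

\subsection{Proof of the stability estimate}

A source of spatial frequency $K$ becomes visible after a pulse of size $\mathrm e^{CK}$. The probability of such a pulse is doubly exponentially small in $K$, and this accounts for the two logarithms.

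\begin{proof}[Proof of Theorem~\ref{thm:stab}(a)]
We take $\zeta=1$. Dividing \eqref{eq:w} by $M$, we may assume that $M=1$. The energy estimate gives $\sup_t\E\|w(t)\|^2\le C$. Let $\rho=\|g\|_{L^2(0,T';H)}\le1$. We may assume that $\rho>0$, and we put $K=2/\rho$. Divide $(0,T')$ into $J$ intervals of length $\delta=T'/J$, where the integer $J$ will be chosen in Step~3.

\smallskip\noindent\emph{Step 1: choice of the pulse.}
Define
\[
\mathfrak q(y)=\|y\|^2-K^{-2}\|y\|_V^2,\qquad\mu_I^2=\int_I\|g\|_V^2\,dt+\frac1J
\]
for $y\in V$ and for each interval $I$ of the partition. Then $\sum_I\int_I\mathfrak q(g)\,dt\ge3K^{-2}$ and $\sum_I\mu_I^2\le2$. So there is an interval $I=(s,s+\delta)$ with $\int_I\mathfrak q(g)\,dt\ge K^{-2}\mu^2$, where $\mu=\mu_I$.

The map $\mathcal T\theta=\int_I\theta g\,dt$ is a Hilbert--Schmidt operator from $L^2(I)$ to $V$. The form $\mathfrak q\circ\mathcal T$ is represented by a self-adjoint trace class operator, whose trace is $\int_I\mathfrak q(g)\,dt$. On its positive spectral subspace, $\mathcal T$ is injective, and $\mathfrak q$ is positive definite on the image. By the min-max principle, the dimension of this subspace is at most the number of Dirichlet eigenvalues of $1-\cA$ below $K^2$, which is at most $CK^n$. The largest eigenvalue is therefore at least $cK^{-n-2}\mu^2$. For a corresponding unit eigenfunction $\theta$, the function $y=\mathcal T\theta$ satisfies
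\begin{equation}\label{eq:y}
\|y\|\ge cK^{-n/2-1}\mu,\qquad\|y\|_V\le K\|y\| .
\end{equation}

\smallskip\noindent\emph{Step 2: the state after the pulse.}
Put $R=\delta^{-1/2}\mu^{-1}$, so that $R^2\le J^2/T'$. Define
\[
\frac{d\Q}{d\PP}=\exp\Bigl(R\int_I\theta\,dW-\frac{R^2}2\Bigr),\qquad Y(t)=R\int_s^t\theta g\,dr .
\]
Then $\|Y(t)\|_V\le\delta^{-1/2}$ on $I$, and $Y(s+\delta)=Ry$. On $I$, the difference $h=w-Y$ satisfies
\[
dh=[(\cA+B)(h+Y)+f]\,dt+g\,d\widetilde W,\qquad h(s)=w(s),
\]
where $\widetilde W$ is a $\Q$-Brownian motion. Since $\Q=\PP$ on $\cF_s$ and $\int_I\|Y\|_V^2\,dt\le1$, the energy estimate gives $\E^\Q\|h(s+\delta)\|^2\le C$. Thus
\begin{equation}\label{eq:close}
\Q\bigl(\|w(s+\delta)-Ry\|\le C\bigr)\ge\tfrac12 .
\end{equation}

\smallskip\noindent\emph{Step 3: observation of the pulse.}
Under $\Q$, the process $W$ has no drift after time $s+\delta$. Apply Lemma~\ref{lem:reduction} at this time with $\lambda=0$, and then Proposition~\ref{prop:det}(a) with $Ry$ in place of $y$. By \eqref{eq:y} and \eqref{eq:close}, with $\Q$-probability at least $1/4$,
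\[
cK^{-n/2-1}J^{1/2}\le\|Ry\|\le C\mathrm e^{CK}\bigl(1+\|\partial_\nu w\|_{L^2((0,T)\times\Gamma)}\bigr).
\]
The constants do not depend on $J$. Choose $J=\lceil\mathrm e^{C_3K}\rceil$ with $C_3$ so large that this inequality forces $\|\partial_\nu w\|_{L^2((0,T)\times\Gamma)}\ge1$. Since $\E(d\Q/d\PP)^2=\mathrm e^{R^2}$, the Cauchy--Schwarz inequality gives
\[
\tfrac14\le\E^\Q\|\partial_\nu w\|_{L^2((0,T)\times\Gamma)}\le\mathrm e^{J^2/(2T')}\|w\|_{\obs}.
\]
Hence $\log\log(\mathrm e^{\mathrm e}+\|w\|_{\obs}^{-1})\le CK=2C/\rho$, which is the assertion.
\end{proof}

\subsection{Optimality of the modulus}

\begin{proof}[Proof of Theorem~\ref{thm:stab}(b)]
After a translation, assume that $B_{3r}(0)\subset G$ with $r\le1$. Take $\chi\in C_c^\infty(B_{2r})$ equal to $1$ on $B_r$, and $\psi\in C_c^\infty(G)$ equal to $1$ on $B_{2r}$. Put $t_0=T'/2$ and
\[
\phi=\min\{t/t_0,1\}\,\psi,\qquad f=(\partial_t-\Delta)\phi .
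\]
For large $k$, consider the solution of the heat equation
\[
h_k(t,x)=k^{n/4-1}(1+kt)^{-n/2}\operatorname{Re}\exp\Bigl(\frac{-k|x|^2/4+\ii kx_1-k^2t}{1+kt}\Bigr),
\]
and let $g_k=\mathbf 1_{\{t>t_0\}}\chi h_k(0,\cdot)$. Then $\|g_k\|_{L^2(0,T;V)}\le C$ and $\|g_k\|_{L^2(0,T';H)}\ge c/k$. On the annulus $\mathcal O=\{r\le|x|\le2r\}$, the real part of the exponent is at most $-kr^2/4$ for all $t\ge0$. With $\mu=r^2/10$, it follows that $h_k$, $\nabla h_k$ and their time derivatives are $O(\mathrm e^{-2\mu k})$ on $[0,T]\times\mathcal O$.

Let $X(t)=\int_{t_0}^th_k(t-t',\cdot)\,dW(t')$ for $t>t_0$, and $X(t)=0$ otherwise. The process $w^0=\phi+\chi X$ has zero initial value and zero flux, and
\[
dw^0=(\Delta w^0+f+\mathcal R)\,dt+g_k\,dW,\qquad\mathcal R=-2\nabla\chi\cdot\nabla X-(\Delta\chi)X .
\]
The remainder $\mathcal R$ is supported in $[t_0,T]\times\mathcal O$, where $\phi=1$. Put $W^*(t)=\sup_{t'\le t}|W(t')|$. Integration by parts in time gives
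\[
|X|+|\mathcal R|\le C\mathrm e^{-2\mu k}W^*(t)\quad\text{on }\mathcal O .
\]
Let $\sigma$ be the first time at which $W^*=\mathrm e^{\mu k}$. Before $\sigma$ we have $w^0\ge1/2$ on $[t_0,T]\times\mathcal O$. Define $a_{2,k}=\mathbf 1_{\{t<\sigma\}}\mathcal R/w^0$ on this set and $a_{2,k}=0$ elsewhere. Then $|a_{2,k}|\le C\mathrm e^{-\mu k}\le1$.

Let $z$ solve $\partial_tz=\Delta z-\mathbf 1_{\{t\ge\sigma\}}\mathcal R$ with zero initial and boundary values. Since $z=0$ before $\sigma$, the process $w_k=w^0+z$ is the solution with potential $a_{2,k}$ and data $(0,f,g_k)$. Maximal regularity and the Gaussian tail of $W^*(T)$ give
\[
\|w_k\|_{\obs}^2\le C\,\E\bigl[W^*(T)^2\mathbf 1_{\{\sigma\le T\}}\bigr]\le C\exp\bigl(-\mathrm e^{2\mu k}/(4T)\bigr).
\]
Therefore $\Phi(\|w_k\|_{\obs})\le C/k\le C\|g_k\|_{L^2(0,T';H)}$.
\end{proof}

\section{Invisible adapted sources}\label{sec:counter}

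\subsection{Noise-sustained wave packets}

The function $\cos(k(x_1+\sqrt2W(t)))$ has It\^o drift equal to its Laplacian, and its amplitude does not decay. We localize it by a geometric optics expansion whose correctors have no martingale part.

For $k>0$, define $Z_0=\mathrm e^{\ii\sqrt2kW}$ and
\[
Z_l(t)=k^2\int_0^t\mathrm e^{-k^2(t-r)}Z_{l-1}(r)\,dr\qquad(l\ge1).
\]
These processes are adapted, $|Z_l|\le1$, and
\[
dZ_0=-k^2Z_0\,dt+\ii\sqrt2kZ_0\,dW,\qquad dZ_l=k^2(Z_{l-1}-Z_l)\,dt .
\]
Put $D=k^{-2}(\Delta+2\ii k\partial_{x_1}-\partial_t)$.

\begin{lemma}\label{lem:packet}
Let $p(t,x)$ be smooth and real, and let $m\ge0$. Then
\[
U=\operatorname{Re}\Bigl[\mathrm e^{\ii kx_1}\sum_{l=0}^m(D^lp)Z_l\Bigr]
\]
satisfies
\begin{equation}\label{eq:packet}
dU=\Bigl(\Delta U-k^2\operatorname{Re}\bigl[\mathrm e^{\ii kx_1}(D^{m+1}p)Z_m\bigr]\Bigr)dt-\sqrt2\,kp\sin\bigl(k(x_1+\sqrt2W)\bigr)\,dW .
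\end{equation}
\end{lemma}

\begin{proof}
Set $Z_{-1}=0$. For smooth $q$, the drift of $\mathrm e^{\ii kx_1}qZ_l$ minus its Laplacian equals
\[
k^2\mathrm e^{\ii kx_1}\bigl(qZ_{l-1}-(Dq)Z_l\bigr).
\]
With $q=D^lp$, the sum over $l$ telescopes. Only the term $l=0$ has a martingale part.
\end{proof}

The operator $D$ lowers the degree of polynomials in $(t,x)$. Hence, if $m\ge2$, the error term in \eqref{eq:packet} vanishes on every open set on which $p$ is a polynomial of degree at most two.

\subsection{Proof of the non-uniqueness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Write $\mathcal B=\{\varrho>0\}$, where $\varrho=1-r^{-2}(|t-t_0|^2+|x-x_0|^2)$. Constants may depend on $\mathcal B$, but not on the indices $j$ and $J$ below.

\smallskip\noindent\emph{Step 1: the layers.}
Choose a nondecreasing $\chi\in C^\infty(\R)$ that equals $0$ near $(-\infty,0]$, equals $1$ near $[1,\infty)$, and is affine on $\{0.1\le\chi\le0.9\}$. For a large integer $J$ and $j\ge J$, put
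\[
S_j=\Bigl\{\frac1{j+1}\le\varrho\le\frac1j\Bigr\},\qquad\chi_j=\chi\bigl(j(j+1)\varrho-j\bigr).
\]
Let $p_J=\chi_J$, and $p_j=\chi_j-\chi_{j-1}$ for $j>J$. Each $p_j$ is supported in $\mathcal B$. On $S_j$ we have $p_j=\chi_j$ and $p_{j+1}=1-\chi_j$, and all the other $p_i$ vanish. On $\{\varrho\ge1/J\}$ only $p_J=1$ is present.

Put $k_j=j^3$, and let $D_j$ and $Z_{j,l}$ correspond to $k=k_j$. Each derivative of $p_j$ costs a factor of order $j^2$, so
\[
|\partial^\alpha D_j^lp_j|\le C_{\alpha,l}\,j^{2|\alpha|-l}.
\]
Choose a nondecreasing sequence of integers $m_j\to\infty$ so slowly that $\sum_{|\alpha|\le m_j}\sum_{l\le m_j+1}C_{\alpha,l}\le j^{1/2}$ for large $j$. Take $J$ so large that this inequality and $m_j\ge2$ hold for $j\ge J$. For fixed $\alpha$, only finitely many $j$ have $m_j<|\alpha|$. Therefore, for all $\alpha$ and $j\ge J$,
\begin{equation}\label{eq:correctors}
\sum_{l=1}^{m_j}|\partial^\alpha D_j^lp_j|\le C_\alpha j^{2|\alpha|-1/2},\qquad|\partial^\alpha D_j^{m_j+1}p_j|\le C_\alpha j^{2|\alpha|-m_j}.
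\end{equation}

Let $U_j$ be the packet of Lemma~\ref{lem:packet} with $(k,p,m)=(k_j,p_j,m_j)$, and define
\begin{gather*}
w=\sum_{j\ge J}2^{-j}U_j,\qquad
\mathcal R=-\sum_{j\ge J}2^{-j}k_j^2\operatorname{Re}\bigl[\mathrm e^{\ii k_jx_1}(D_j^{m_j+1}p_j)Z_{j,m_j}\bigr],\\
\gamma(t,x,\eta)=-\sqrt2\sum_{j\ge J}2^{-j}k_jp_j(t,x)\sin\bigl(k_j(x_1+\sqrt2\eta)\bigr).
\end{gather*}
By \eqref{eq:correctors}, on $S_j$,
\begin{equation}\label{eq:sizes}
|\partial_x^\alpha w|\le C_\alpha2^{-j}j^{3|\alpha|},\qquad|\partial_x^\alpha\mathcal R|\le C_\alpha2^{-j}j^{6+3|\alpha|-m_j}.
\end{equation}
The series for $w$ and $\mathcal R$ converge uniformly in $(t,x,\omega)$ together with all $x$-derivatives. The series for $\gamma$ converges uniformly with all derivatives, and $\gamma\not\equiv0$ because only its first term is present near $(t_0,x_0)$. All three functions vanish outside $\mathcal B$, and Lemma~\ref{lem:packet} gives
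\begin{equation}\label{eq:wR}
dw=(\Delta w+\mathcal R)\,dt+\gamma(t,x,W(t))\,dW(t).
\end{equation}

\smallskip\noindent\emph{Step 2: one layer dominates wherever there is an error.}
On the part of $S_j$ where $0.1<\chi_j<0.9$, both $p_j$ and $p_{j+1}$ are quadratic polynomials, so $\mathcal R=0$ there. Likewise, $\mathcal R=0$ near $\partial S_j$ and on $\{\varrho\ge1/J\}$. Thus, in $S_j$, the error is supported in the closed set
\[
S_j'=S_j\cap\bigl(\{\chi_j\le0.1\}\cup\{\chi_j\ge0.9\}\bigr).
\]
Put $\mathbf v_j=(w,k_j^{-1}\partial_{x_1}w)$ and $\theta_j=k_j(x_1+\sqrt2W)$. By \eqref{eq:correctors} and $k_{j+1}/k_j=1+O(1/j)$, we have on $S_j$
\[
2^j\mathbf v_j=\chi_j(\cos\theta_j,-\sin\theta_j)+\tfrac12(1-\chi_j)(\cos\theta_{j+1},-\sin\theta_{j+1})+O(j^{-1/2}),
\]
uniformly in $\omega$. On $S_j'$ we have $|\chi_j-\frac12(1-\chi_j)|\ge0.35$. Hence, if $J$ is large,
\begin{equation}\label{eq:dominate}
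|\mathbf v_j|\ge2^{-j-2}\qquad\text{on }S_j' .
\end{equation}

\smallskip\noindent\emph{Step 3: the coefficients.}
Let $e_1$ be the first coordinate vector. On $S_j'$ define
\[
a_2=\frac{\mathcal Rw}{|\mathbf v_j|^2},\qquad a_1=\frac{\mathcal R\,\partial_{x_1}w}{k_j^2|\mathbf v_j|^2}\,e_1,
\]
and put $a_1=0$, $a_2=0$ outside $\bigcup_jS_j'$. These coefficients are adapted, and $a_1\cdot\nabla w+a_2w=\mathcal R$ everywhere. By \eqref{eq:dominate}, the denominators are positive near the support of $\mathcal R$ in each $S_j$, and this support avoids $\partial S_j$. So the coefficients are smooth in $x$ inside $\mathcal B$, with derivatives continuous in $(t,x)$. From \eqref{eq:sizes} and \eqref{eq:dominate},
\[
|\partial_x^\alpha a_1|+|\partial_x^\alpha a_2|\le C_\alpha j^{6+3|\alpha|-m_j}\qquad\text{on }S_j .
\]
Since $m_j\to\infty$, the right side tends to zero for each $\alpha$. The coefficients are therefore continuous, and smooth in $x$, across $\partial\mathcal B$. Their $C^N$ norms are at most $\varepsilon$ if $J$ is large. By \eqref{eq:wR}, $w$ is the solution of \eqref{eq:counter}, and it vanishes outside $\mathcal B$.
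\end{proof}

\appendix
\section{The direct problem and boundary regularity}\label{app}

Under Assumption~\ref{ass:coef}, the variational theory \cite{KR} gives a unique solution
\[
u\in L^2_{\mathbb F}(\Omega;C([0,T];H))\cap L^2_{\mathbb F}(0,T;V)
\]
of \eqref{eq:model}, together with It\^o's formula for $\|u\|^2$ and the usual energy estimate. The flux is controlled by the following standard lemma.

\begin{lemma}\label{lem:direct}
Let $z$ solve $dz=(\cA z+f_0)\,dt+g_0\,dW$ on $(0,T)$, with the Dirichlet condition and $z(0)=z_0$. Then
\[
\E\Bigl[\sup_{t\le T}\|z\|^2+\int_0^T\bigl(\|z\|_V^2+\|\zeta z\|_{H^2(G)}^2\bigr)dt\Bigr]
\le C\,\E\Bigl[\|z_0\|_V^2+\int_0^T\bigl(\|f_0\|^2+\|g_0\|^2+\|\zeta g_0\|_V^2\bigr)dt\Bigr].
\]
\end{lemma}

\begin{proof}
The terms without $\zeta$ on the left are bounded by the energy estimate. The process $\zeta z$ solves the same equation with initial value $\zeta z_0$, diffusion source $\zeta g_0$, and drift source
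\[
f_1=\zeta f_0-2b\nabla\zeta\cdot\nabla z-(\cA\zeta)z\in L^2_{\mathbb F}(0,T;H).
\]
Let $\Pi$ be the projection onto finitely many Dirichlet eigenfunctions of $\cA$. It\^o's formula for $\|\Pi\zeta z\|_V^2$ gives, uniformly in $\Pi$,
\[
\E\int_0^T\|\cA\Pi\zeta z\|^2dt\le C\,\E\Bigl[\|\zeta z_0\|_V^2+\int_0^T\bigl(\|f_1\|^2+\|\zeta g_0\|_V^2\bigr)dt\Bigr].
\]
Letting $\Pi$ increase to the identity and using elliptic regularity completes the proof.
\end{proof}

Applying the lemma with $f_0=F(t,x,u,\nabla u)+f$ and $g_0=a_3u+g$, we obtain $\zeta u\in L^2_{\mathbb F}(0,T;H^2(G))$. Since $\zeta=1$ near $\overline\Gamma$, the trace theorem gives $\|u\|_{\obs}<\infty$.

\begin{thebibliography}{99}\small
\bibitem{AD} J.-P. Aubin and G. Da Prato, Stochastic viability and invariance, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 17 (1990), 595--613.
\bibitem{BR} V. Barbu and M. R\"ockner, Backward uniqueness of stochastic parabolic like equations driven by Gaussian multiplicative noise, arXiv:1409.3692.
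\bibitem{BT} C. Bardos and L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, \emph{Arch. Rational Mech. Anal.} 50 (1973), 10--25.
\bibitem{FZ} E. Fern\'andez-Cara and E. Zuazua, The cost of approximate controllability for heat equations: the linear case, \emph{Adv. Differential Equations} 5 (2000), 465--514.
\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.
\bibitem{Im} O. Yu. Imanuvilov, Controllability of parabolic equations, \emph{Sb. Math.} 186 (1995), 879--900.
\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.
\bibitem{LLQW} Y. Li, Q. L\"u, M. Qian and Y. Wang, A geometric inverse source problem for stochastic parabolic equations, arXiv:2608.01351.
\bibitem{Lu2012} Q. L\"u, Carleman estimate for stochastic parabolic equations and inverse stochastic parabolic problems, \emph{Inverse Problems} 28 (2012), 045008.
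\bibitem{LWbook} Q. L\"u and Y. Wang, \emph{Inverse problems for stochastic partial differential equations}, arXiv:2411.05534.
\bibitem{LW} Q. L\"u and Y. Wang, Stability estimates for the inverse recovery of drift and diffusion point sources in stochastic parabolic equations, arXiv:2609.14009.
\bibitem{LZsurvey} Q. L\"u and X. Zhang, Inverse problems for stochastic partial differential equations: some progresses and open problems, \emph{Numer. Algebra Control Optim.} 14 (2024), 227--272.
\bibitem{Meshkov} V. Z. Meshkov, On the possible rate of decay at infinity of solutions of second order partial differential equations, \emph{Math. USSR-Sb.} 72 (1992), 343--361.
\bibitem{Phung} K. D. Phung, Note on the cost of the approximate controllability for the heat equation with potential, \emph{J. Math. Anal. Appl.} 295 (2004), 527--538.
\bibitem{Plis} A. Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} 11 (1963), 95--100.
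\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, On the support of diffusion processes with applications to the strong maximum principle, in \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol.~III, 1972, 333--359.
\bibitem{WYZ} X. Wang, G. Yang and Z. Zhang, Uniqueness of inverse random source problems for stochastic heat and wave equations, arXiv:2509.15928.
\bibitem{Yuan} G. Yuan, Inverse problems for stochastic parabolic equations with additive noise, \emph{J. Inverse Ill-Posed Probl.} 29 (2021), 93--108.
\end{thebibliography}

\end{document}
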